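# Exact monadic second-order preconditions for graph programs with loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poskitt and Plump showed that the weakest liberal precondition of a graph transformation rule, for a monadic second-order (MSO) postcondition, is effectively MSO-definable. Later work treats loop-free programs. We extend the theorem to a class of programs with unbounded loops, and to total correctness. The loops may use global application conditions, grow the graph without bound, and diverge. The input graphs are arbitrary. For two families of one-rule loops, we show that our structural condition is necessary and sufficient. We also show that the Poskitt–Plump Hoare calculus is relatively complete on our class, but not in general.

## 1. Introduction

### Known results

Habel, Pennemann and Rensink [2] constructed weakest preconditions of graph programs for first-order nested conditions. For a loop, their construction gives an infinite formula.

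Poskitt and Plump [1] introduced *M-constraints*, which are effectively equivalent to MSO sentences with node-set and edge-set quantifiers [1, Theorem 1]. Their main result [1, Theorem 5] constructs an M-constraint for the weakest liberal precondition of **one rule application**. Loop invariants must be supplied by the user, and termination is not treated.

Wulandari and Plump [3, 4] constructed first-order and MSO predicate transformers for **loop-free** programs of the attributed language GP 2. The MSO incorrectness logic of [5] is proved relatively complete in its extensional form, which does not ask that assertions be definable. In [6], unbounded iteration is handled by abstraction refinement. To my knowledge, loop-free programs are the largest class of these programs for which exact MSO preconditions have been constructed.

### New results

Section 2 defines *tame* rule sets by three conditions: locality, stratification and stability. A program is *tame* if each of its loop bodies is a tame rule set. Rules outside loops are unrestricted, and loops may occur in the tests of conditionals. All loop-free programs are tame. So are the two example programs of [1], `delete!` and `init; grow!` (with the sample termination condition given there).

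**Theorem A.** From a tame program $P$ and an M-constraint $c$, one can compute M-constraints that define, among all finite graphs:

1. the weakest liberal precondition $\mathrm{wlp}(P,c)$;
2. the inputs on which $P$ can fail;
3. the inputs on which $P$ can diverge or get stuck;
4. the weakest precondition for total correctness, $\mathrm{wp}(P,c)$.

A tame loop can have infinitely many non-isomorphic results on one input. It therefore need not be an MSO transduction, and Theorem A is not an instance of Courcelle's backwards translation theorem.

Call a rule *separated* if three sets of labels are pairwise disjoint: the labels of the items it deletes or relabels, the other labels of its left-hand side, and the labels it produces. Every rule shape has a separated labelling.

**Theorem B.** Let $r$ be a rule without application condition that deletes or relabels at least one item. Suppose that $r$ only deletes, or that $r$ is separated. Then the following are equivalent:

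1. $r$ is local;
2. $\mathrm{wlp}(r!,c)$ is MSO-definable for every MSO sentence $c$;
3. $\mathrm{wlp}(r!,c)$ is MSO-definable for every first-order sentence $c$.

Section 7 also shows that the other hypotheses of Theorem A cannot be dropped. Section 8 gives the consequences for Hoare logic and decidability.

As in [1], label alphabets are finite, so the attributes of GP 2 are not covered. I claim no elementary bound on formula size. Outside the families of Theorem B, tameness is only claimed to be sufficient.

### Method and credit

We record a derivation in a *history* that omits the order of the steps. We show that every history can be built from the input in a bounded number of gluing rounds, and that MSO sentences can be pulled back through a round. We then express in MSO that the steps can be scheduled.

Histories are a variant of graph processes [12], and our dependence order follows Mazurkiewicz trace theory. Checking runs in MSO on structures of small tree-width follows Madhusudan and Parlato [13]. Bounding the number of changes at a position is familiar from string rewriting [9, 10], Hennie machines [11] and freezing automata networks [14].

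## 2. Definitions

### Graphs and logic

Graphs are finite directed multigraphs whose nodes and edges, together called *items*, have labels from a finite alphabet. For a set $S$ of items, $\mathrm{cl}(S)$ is the subgraph consisting of $S$ and the endpoints of its edges.

The set $S$ is *connected* if any two of its items are joined by a chain of node–edge incidences **within $S$**. For example, two edges without their common endpoint do not form a connected set. The empty set is connected.

A graph is a relational structure on its items. It has unary relations for nodes, edges and labels, and binary source and target relations. To avoid empty structures, we add an unlabelled isolated node $\star$, which rules never match. This does not affect effective definability, since each quantifier can treat $\star$ as a separate case. The tree-width of a structure is that of its Gaifman graph. By [1, Theorem 1], we may work with MSO sentences throughout.

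We use three standard facts about finite relational structures.

**(F1) Backwards translation** [7, Theorem 1.40]. An *MSO transduction* chooses set parameters satisfying an MSO formula. It then defines its output, by MSO formulas, inside a fixed number of copies of the input. Given a transduction and a sentence $\varphi$, one can compute a sentence saying that some output satisfies $\varphi$.

**(F2) Composition** [7, Chapter 5]. Fix a signature and numbers $q,\ell$. Structures with $\ell$ distinguished elements fall into finitely many *$q$-types*, according to the MSO formulas of quantifier rank at most $q$ that they satisfy. One can compute a finite list of formulas that define these types (some may be unsatisfiable). If two structures are glued along their distinguished elements, their $q$-types determine the $q$-type of the result.

**(F3) Bounded tree-width** [7, 8]. Given an MSO sentence and a number $w$, one can decide whether the sentence has a model of tree-width at most $w$, and whether it has arbitrarily large such models.

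### Rules and programs

A *rule* $r$ consists of graphs $L,R$ and an MSO application condition whose free variables name items of $L$. The common items of $L$ and $R$ form a subgraph of both, except that their labels may differ.

Items of $L\setminus R$ are *deleted*, items of $R\setminus L$ are *created*, and common items with different labels are *relabelled*. Deleted and relabelled items are *written*. The labels in $R$ of created and relabelled items are *produced*.

A *match* is an injective morphism $L\to G$ that satisfies the application condition and the dangling condition: every edge at a deleted node is deleted. Applying the rule performs the deletions, relabellings and creations. Surviving items keep their identities.

This includes the rules of [1], which do not relabel. Their right application conditions can be moved to the left by [1, Theorem 3].

Programs are built from `skip` and finite rule sets $\mathcal R$ by sequencing, `if`, `try` and iteration, with the semantics of [1, Appendix B]. The loop $\mathcal R!$ applies rules of $\mathcal R$ for as long as possible. A graph satisfies $\mathrm{wlp}(P,c)$ if every graph that $P$ can return from it satisfies $c$. It satisfies $\mathrm{wp}(P,c)$ if, in addition, $P$ cannot fail, diverge or get stuck on it.

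### Tame rule sets

**Locality.** A rule is *local* if there is a connected set $S$ of items of $L$, called its *site*, such that:

- **(L1)** $S$ contains all written items, and if $|S|\ge2$ then every node in $S$ is written;
- **(L2)** every endpoint of a created edge is created or lies in $\mathrm{cl}(S)$.

Fix a site for each local rule. The *core* $r^\circ$ is obtained by removing the items of $L\setminus\mathrm{cl}(S)$ from both sides and dropping the application condition. Its sides are $L^\circ=\mathrm{cl}(S)$ and $R^\circ$; the latter is a graph by (L2).

Let $\mathrm{En}_r(G,h)$ be the MSO condition that $h:L^\circ\to G$ extends to a match of $r$. Applying $r$ at such a match has the same result as applying $r^\circ$ at $h$.

**Stratification.** A set of local rules is *stratified* if labels can be given ranks $\rho(a)\in\{0,\dots,k\}$ such that, in every rule:

- **(S1)** each relabelling strictly lowers the rank of the item's label;
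- **(S2)** the rank of each created item is at most the rank, in $L$, of each item of $S$, and is strictly smaller if $|S|\ge2$.

Thus rules with sites of at most one item may create items recursively.

**Stability.** Let $h:L^\circ\to G$ be an injective morphism. Its *view* is the labelled subgraph consisting of $h(L^\circ)$, all edges of $G$ at images of written nodes, and the endpoints of those edges. A *core step* is an application of the core of a rule of $\mathcal R$.

The set $\mathcal R$ is *forward stable* if
$$\mathrm{En}_r(G,h)\ \Longrightarrow\ \mathrm{En}_r(G',h)$$
for every $r\in\mathcal R$, every core step $G\to G'$, and every $h$ that is an injective morphism from $L^\circ$ into both graphs with the same view in both. It is *backward stable* if the converse implication always holds.

**Definition.** A finite set of local rules is *tame* if it is stratified and is forward or backward stable.

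Our algorithm takes the sites and ranks as part of its input. It assumes stability without checking it, and need not be told the direction.

### A syntactic criterion for stability

Call a label *rising* if no rule writes an item carrying it, and *falling* if no rule produces it. A *rising pattern* is a condition of the following form, where $\psi$ is an MSO formula:

> $G$ has a subgraph $F\supseteq h(L^\circ)$ such that $(F,h)\models\psi$ and all items of $F\setminus h(L^\circ)$ have rising labels.

Define *falling patterns* likewise. A core step that preserves $h$ cannot destroy a witness for a rising pattern or create a witness for a falling pattern.

Hence $\mathcal R$ is forward stable if each $\mathrm{En}_r$ is built by $\wedge$ and $\vee$ from conditions on the view, rising patterns and negated falling patterns. Exchanging "rising" and "falling" gives backward stability. The dangling condition is a condition on the view.

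**Examples.** The following are tame.

- The rule `delete` of [1]. Its site is the deleted edge, and its condition is a disjunction of negated falling patterns.
- The rule `grow` of [1], with any termination condition that stays true when leaves are added. Its site is the matched node.
- Any edge-replacement grammar, recursive or not.
- Any set of rules that each lower the rank of one node, subject to an arbitrary MSO condition on its incident edges and neighbours. Greedy colouring with a fixed palette is an instance.
- The spanning-forest rule that marks an unmarked edge if no marked path joins its endpoints. Its condition is a negated rising pattern.

### Notation for Sections 3–6

Fix a tame set $\mathcal R$ with ranks in $\{0,\dots,k\}$. Choose $m\ge1$ and $w\ge2$ such that $|S|\le m$ and $|L^\circ\cup R^\circ|\le w$ for every rule. Put
$$N=1+2m(k+1)^2 .$$

Extend the graph signature by unary relations $\mathrm{ev}_r$ and binary relations $\mathrm{link}_{r,z}$, for $r\in\mathcal R$ and $z\in L^\circ\cup R^\circ$. Structures in Sections 3–6 have this signature.

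## 3. Gluing rounds

A *gadget* is a structure of tree-width at most $w$ with a tuple of at most $3m$ distinct elements, called *ports*. We require that its label relations are empty, and that no tuple of any relation, unary or binary, consists only of ports.

Let $A$ be a structure whose node, edge, source and target relations form a graph, ignoring labels. A *round* $A\rightsquigarrow A'$ does the following.

1. Choose any number, possibly zero, of pairwise disjoint, nonempty, connected sets $B_1,\dots,B_p$, each of at most $m$ items. The node $\star$ counts as an item here.
2. For each $i$, add a disjoint gadget and identify its ports bijectively with the items of $\mathrm{cl}(B_i)$.

The closures may overlap, and the gadgets may be arbitrarily large. A round adds no labels and no tuples among old elements.

**Lemma 1.** From an MSO sentence $\varphi$ one can compute MSO sentences $\Diamond\varphi$ and $\Diamond^\infty\varphi$ such that:

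- $A\models\Diamond\varphi$ iff there is $A'$ with $A\rightsquigarrow A'$ and $A'\models\varphi$;
- $A\models\Diamond^\infty\varphi$ iff there are arbitrarily large such $A'$.

*Proof.* Let $q$ be the quantifier rank of $\varphi$. By (F2) and (F3), we can determine which $q$-types contain gadgets, with the ports as distinguished elements. We can also determine which contain arbitrarily large gadgets; call those types *infinite*. By enumeration, find a representative gadget for each type that contains one.

By (F2), replacing the gadgets of a round by their representatives, one at a time, does not change the truth of $\varphi$.

Rounds that use only representatives form an MSO transduction. Its parameters specify:

- for each $j\le m$, the items that come $j$-th in an enumeration of their set $B_i$;
- the edges that lie in the same set as their source, and those that lie in the same set as their target;
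- at the first item of each $B_i$, the chosen representative and the position of each port, given as "the $j$-th item", "its source" or "its target".

Since each $B_i$ is connected, the sets $B_i$ are the connected components of the selected items under the selected incidences. So they are MSO-definable from the parameters, and validity of the parameters is an MSO condition. The boundedly many non-port elements of each representative are taken to be copies of the first item of $B_i$. All relations of the output are then definable. Now (F1) gives $\Diamond\varphi$.

A round on $A$ uses at most $|A|$ gadgets. If no round leading to $\varphi$ uses an infinite type, the sizes of the results satisfying $\varphi$ are therefore bounded. If some such round uses an infinite type, that gadget can be replaced by arbitrarily large gadgets of the same type. So we obtain $\Diamond^\infty\varphi$ from the same transduction by requiring that some chosen representative has an infinite type. ∎

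For a sentence $\varphi$, put
$$\mathrm{Unb}(\varphi)=\bigvee_{i=0}^{N-1}\Diamond^{i}\,\Diamond^\infty\,\Diamond^{N-1-i}\varphi ,$$
where $\Diamond^i$ denotes $i$ applications of $\Diamond$.

**Lemma 2.** $A\models\mathrm{Unb}(\varphi)$ iff arbitrarily large models of $\varphi$ are reachable from $A$ in $N$ rounds.

*Proof.* Rounds never decrease size, so each disjunct yields arbitrarily large models.

Suppose no disjunct holds. Consider all sequences $A=A_0\rightsquigarrow\dots\rightsquigarrow A_N$ with $A_N\models\varphi$. Since disjunct $i$ fails, each $A_i$ that occurs has only finitely many successors $A_{i+1}$ in these sequences, up to isomorphism. By induction on $i$, only finitely many $A_N$ occur. ∎

## 4. Every history is built in $N$ rounds

Consider a derivation $G=G_0\Rightarrow\dots\Rightarrow G_n$ by $\mathcal R$, in which created items receive identities never used before. Call its steps $1,\dots,n$ *events*. Event $e$ has a rule $r_e$ and an injective map $h_e$ on $L^\circ\cup R^\circ$ that names the matched and created items. Write $S_e$ for the image of the site.

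The *history* $\mathcal H$ has as elements $\star$, the events, and all items that ever exist. It records:

- the kinds and incidences of all items;
- the labels that the input items have in $G$, and no other labels;
- the tuples $\mathrm{ev}_{r_e}(e)$ and $\mathrm{link}_{r_e,z}(e,h_e(z))$.

It does not record the order of the events.

**Lemma 3.** $\mathcal H$ is reachable from $G$ in $N$ rounds.

*Proof.* Call $e$ *large* if $|S_e|\ge2$, and *small* otherwise. The *anchor* of a small event is the item in $S_e$, or $\star$ if $S_e$ is empty.

Define a forest on the elements of $\mathcal H$. The parent of a created item is the event that creates it, and the parent of a small event is its anchor. The roots are $\star$, the input items and the large events. For a root $u$, let $T_u$ be its tree. Put $B_u=S_u$ if $u$ is an event, and $B_u=\{u\}$ otherwise.

*Step 1: each tree gives a gadget.* For an event $e$, let $\beta_e$ consist of $e$, the items it creates, and $\mathrm{cl}(S_e)$. Then $|\beta_e|\le w+1$. By (L2),
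$$\mathrm{cl}(\{x\})\subseteq\beta_e\quad\text{whenever $e$ creates $x$.}\tag{1}$$

Assign to $e$ its event and link tuples, together with the node, edge, source and target tuples whose first entry it creates. These tuples lie within $\beta_e$. Every tuple of $\mathcal H$ that is not in $G$ is assigned to exactly one event.

Let $\Gamma_u$ have universe $T_u\cup\mathrm{cl}(B_u)$, ports $\mathrm{cl}(B_u)$, and the tuples assigned to events in $T_u$. Take $\mathrm{cl}(B_u)$ as a root bag. For each event $e\in T_u$, place the bag $\beta_e$ below $\beta_f$ if $e$ is small and its anchor was created by $f$. Otherwise place it below the root bag.

In both cases $\mathrm{cl}(S_e)$ is contained in the parent bag; in the first case this is (1). The remaining elements of $\beta_e$ are $e$ and the items it creates. So each element of $\Gamma_u$ is introduced in exactly one bag, and every other bag containing it has a parent containing it. This is a tree decomposition of $\Gamma_u$ of width at most $w$.

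Each tuple of $\Gamma_u$ contains an event of $T_u$ or an item created by such an event. These are not ports, because the ports are items that exist before any event of $T_u$ occurs. Hence $\Gamma_u$ is a gadget.

*Step 2: depths are bounded.* Define a depth $d$, constant on each tree, by induction along the derivation. Trees rooted at $\star$ or at an input item have depth $0$. For a large event $u$, put
$$d(u)=1+\max_{x\in S_u}d(x).$$
We claim:

- (i) the endpoints of an edge have depth at most that of the edge;
- (ii) $d(x)+\rho(a)\le k$ whenever the item $x$ carries the label $a$.

Both claims hold in $G$, and relabelling preserves (ii) by (S1). Suppose $e$ creates $y$. Then $d(y)\ge d(x)$ for all $x\in S_e$, and so by (i) for all $x\in\mathrm{cl}(S_e)$. With (L2), this gives (i) for $y$.

For (ii) there are three cases. If $S_e$ is empty, then $d(y)=0$. If $S_e=\{x\}$, then $d(y)=d(x)$, and (S2) applies. If $e$ is large, then $d(y)=d(x)+1$ for some $x\in S_e$, and the strict inequality in (S2) applies.

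By (ii), all large events have depth in $\{1,\dots,k+1\}$.

*Step 3: overlaps are bounded.* By (S1), a node is written at most $k+1$ times. By (L1), it therefore lies in the sites of at most $k+1$ large events. An edge in the site of a large event has an endpoint in that site, by connectedness. So every item lies in the sites of at most $2(k+1)$ large events.

The site of a large event thus meets the sites of fewer than $2m(k+1)$ other large events. Colour the large events greedily with $2m(k+1)$ colours, so that events of equal colour have disjoint sites.

*Step 4: the rounds.* In the first round, glue the gadgets of $\star$ and of the input items. Then, for $j=1,\dots,k+1$, use one round per colour to glue the gadgets of the large events with depth $j$ and that colour.

The sets $B_u$ used in a round are disjoint and connected. For a large event $u$ of depth $j$, all items of $\mathrm{cl}(B_u)$ have depth less than $j$ by (i). So they are already present, with their incidences. After $N$ rounds we have $\mathcal H$. ∎

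## 5. Scheduling a history in MSO

MSO cannot in general guess a linear order of the events. Instead, we encode a partial order and use stability to show that a greedy schedule never gets stuck.

### States and steps

The following definitions apply to any structure $A$. Let $E$ be the set of its *events*, the elements satisfying some $\mathrm{ev}_r$.

A *status* is a label, *unborn* or *dead*. Put $\rho(\text{unborn})=k+1$ and $\rho(\text{dead})=-1$. The initial status of an element is its label if it has one, and unborn otherwise.

Suppose that $\mathrm{ev}_r(e)$ and $\mathrm{link}_{r,z}(e,x)$ hold, and that $r$ creates or writes $z$. Then we say that $e$ *changes* $x$. It *assigns* to $x$ the label of $z$ in $R$, or dead if $z$ is deleted.

For $X\subseteq E$, the status of $x$ *under $X$* is the status of least rank among its initial status and those assigned to it by events in $X$. Ties are broken by a fixed order. Let $A[X]$ consist of the elements whose status under $X$ is a label, with that label and with the inherited kinds and incidences. By relativisation, every MSO property of $A[X]$ is an MSO property of $(A,X)$.

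Let $\mathrm{Step}(X,e)$ be the MSO formula saying that $e\in E\setminus X$ and that, for some $r$ with $\mathrm{ev}_r(e)$:

- the links leaving $e$ consist of exactly one $\mathrm{link}_{r,z}$ for each $z\in L^\circ\cup R^\circ$, and they define an injective map $h$;
- $A[X]$ is a graph and $\mathrm{En}_r(A[X],h)$ holds;
- $A[X\cup\{e\}]$ is the result of applying $r^\circ$ to $A[X]$ at $h$, with the created items named by $h$.

Here and below, we also write $h$ for its restriction to $L^\circ$.

### The dependence order

Now let $\mathcal H$ be the history of a derivation, with $E=\{1,\dots,n\}$. Write $[i]=\{1,\dots,i\}$. By (S1), every change strictly lowers the rank of an item's status. Hence $\mathcal H[[i]]=G_i$.

The *scope* of $e$ consists of the image of $h_e$, all edges of $\mathcal H$ at nodes written by $e$, and the endpoints of those edges. Put $e\prec f$ if $e<f$ and one of the two events changes an item in the scope of the other.

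An *ideal* is a set of events closed under $\prec$-predecessors. Each $[i]$ is an ideal, and ideals are closed under union and intersection.

**Lemma 4.** One can compute from $\mathcal R$ an MSO formula $\pi(e,f,\bar Z)$ that defines $\prec$ in every history, for a suitable value of the set parameters $\bar Z$.

*Proof.* Scopes and changes are definable. For $x$ in the scope of $e$, let $\mathrm{obs}(e,x)$ be the status of $x$ immediately before $e$. If $x$ is in the image of $h_e$, the rule determines this status.

Otherwise $x\in\mathrm{cl}(\{y\})$ for an edge $y$ at a node $v$ written by $e$. The rule determines the label $a$ of $v$ before $e$. By (S1), $e$ is the only event that writes $v$ while it has label $a$.

On every edge $y$ we therefore store, for each of its two ends and each label $a$, the statuses of $y$ and of its endpoints just before that end is written while labelled $a$. If this never happens, the entry is arbitrary. This is a bounded amount of information per edge, so a fixed tuple $\bar Z$ of sets encodes it. Thus $\mathrm{obs}$ is definable from $\bar Z$.

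Finally, suppose that $f\ne e$ assigns status $b$ to an item $x$ in the scope of $e$. Since every change strictly lowers the rank,
$$f<e\iff\rho(b)\ge\rho(\mathrm{obs}(e,x)).$$
This determines the order of every pair of events relevant to $\prec$, and so gives $\pi$. ∎

**Lemma 5.** Let $X$ and $X\cup\{e\}$ be ideals, with $e\notin X$. Then:

- $\mathcal H[X]$ is a graph;
- $h_e$ is a morphism from $L^\circ$ into $\mathcal H[X]$, with the same view as in $G_{e-1}$;
- $\mathcal H[X]\to\mathcal H[X\cup\{e\}]$ is a core step, by $r_e^\circ$ at $h_e$.

*Proof.* We use induction on $|X|$. We have $\mathcal H[\emptyset]=G$. If $X$ is nonempty, then $X\setminus\{\max X\}$ is an ideal. So $\mathcal H[X]$ is the result of a core step by induction, and is a graph.

Let $x$ be in the scope of $e$, and let $f\neq e$ change $x$. If $f<e$, then $f\prec e$, so $f\in X$. If $f>e$, then $e\prec f$, so $f\notin X$. Hence $x$ has the same status under $X$ as under $[e-1]$.

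The statuses in the scope determine whether $h_e$ is a morphism, what its view is, and whether it satisfies the dangling condition. So all of these are as in $G_{e-1}$. Also, the items that $e$ creates are unborn under $X$.

Adding $e$ to $X$ gives each item changed by $e$ its assigned status, since that status has lower rank. Nothing else changes. This is the stated core step. ∎

**Lemma 6.**

(a) If $\mathcal R$ is forward stable, then for every ideal $X\ne E$ there is $e$ such that $X\cup\{e\}$ is an ideal and $\mathrm{Step}(X,e)$ holds.

(b) If $\mathcal R$ is backward stable, then for every ideal $X\ne\emptyset$ there is $e\in X$ such that $X\setminus\{e\}$ is an ideal and $\mathrm{Step}(X\setminus\{e\},e)$ holds.

*Proof.* By Lemma 5, once the two sets are ideals, only the condition $\mathrm{En}$ in $\mathrm{Step}$ needs checking.

(a) Let $e=\min(E\setminus X)$, and let $f_1<\dots<f_p$ be the members of $X$ greater than $e$. Put $X_0=[e-1]$ and $X_j=X\cap[f_j]$ for $j\ge1$. Then $X_p=X$. Each $X_j$ is an ideal not containing $e$, and $X_j\cup\{e\}=X_j\cup[e]$ is also an ideal.

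By Lemma 5, the graphs $\mathcal H[X_0],\dots,\mathcal H[X_p]$ are linked by core steps, and $h_e$ has the same view in all of them. The condition $\mathrm{En}_{r_e}(\cdot,h_e)$ holds in $\mathcal H[X_0]=G_{e-1}$. By forward stability, it holds in $\mathcal H[X]$.

(b) Let $e=\max X$, and let $f_1<\dots<f_p$ be the members of $[e-1]\setminus X$. Put $Y_0=X\setminus\{e\}$ and $Y_j=Y_0\cup[f_j]$ for $j\ge1$. Then $Y_p=[e-1]$. The sets $Y_0$ and $X$ are ideals. Hence so are all $Y_j$ and all $Y_j\cup\{e\}$.

By Lemma 5, the graphs $\mathcal H[Y_0],\dots,\mathcal H[Y_p]$ are linked by core steps, and $h_e$ has the same view in all of them. The condition $\mathrm{En}_{r_e}(\cdot,h_e)$ holds in $\mathcal H[Y_p]=G_{e-1}$. By backward stability, it holds in $\mathcal H[Y_0]$. ∎

### The sentence Run

In an arbitrary structure, read "ideal" as "subset of $E$ closed under predecessors for the relation $\pi(\cdot,\cdot,\bar Z)$ on $E$". The conclusions of Lemma 6(a) and 6(b) then become MSO formulas $\mathrm{Fwd}(\bar Z)$ and $\mathrm{Bwd}(\bar Z)$.

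Let $\mathrm{Cover}$ say that every element, with at most one exception, is labelled, is an event, or is the target of a link from an event. Put
$$\mathrm{Run}=\mathrm{Cover}\wedge\exists\bar Z\,\bigl(\mathrm{Fwd}(\bar Z)\vee\mathrm{Bwd}(\bar Z)\bigr).$$

**Lemma 7.**

(a) Every history satisfies $\mathrm{Run}$.

(b) Suppose $A$ is reachable from a graph $G$ by rounds and satisfies $\mathrm{Run}$. Then $\mathcal R$ derives $A[E]$ from $G$ in exactly $|E|$ steps, and $|A|\le|G|+1+(w+1)|E|$.

*Proof.* Part (a) follows from Lemmas 4 and 6.

For (b), note that $A[\emptyset]=G$, because rounds add no labels and no tuples among old elements. Whatever relation $\pi$ defines, both $\emptyset$ and $E$ are ideals. Iterate $\mathrm{Fwd}$ from $\emptyset$, or $\mathrm{Bwd}$ from $E$. Either way, we obtain an enumeration $e_1,\dots,e_n$ of $E$ such that $\mathrm{Step}(\{e_1,\dots,e_{i-1}\},e_i)$ holds for all $i$.

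By the definition of $\mathrm{Step}$, this is a derivation by $\mathcal R$, and each event has at most $w$ links. The size bound now follows from $\mathrm{Cover}$. ∎

## 6. Proof of Theorem A

**Loops.** For an MSO sentence $c$, define
$$\mathrm{Reach}_{\mathcal R}(c)=\Diamond^N\bigl(\mathrm{Run}\wedge\text{“}A[E]\models c\text{”}\bigr),\qquad \mathrm{Div}_{\mathcal R}=\mathrm{Unb}(\mathrm{Run}).$$
We read these as sentences about graphs by interpreting the event and link relations as empty. Both are computable.

By Lemmas 1, 3 and 7, $G\models\mathrm{Reach}_{\mathcal R}(c)$ iff $G\Rightarrow_{\mathcal R}^*H$ for some $H\models c$.

A history of $n$ steps has at least $n$ elements. So by Lemmas 2, 3 and 7, $G\models\mathrm{Div}_{\mathcal R}$ iff there are arbitrarily long derivations from $G$. A graph has finitely many one-step successors up to isomorphism. By König's lemma, $G\models\mathrm{Div}_{\mathcal R}$ therefore holds iff there is an infinite derivation from $G$.

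**Programs.** By induction on $P$, we construct three sentences:

- $\langle P\rangle c$, saying that some result of $P$ satisfies $c$;
- $\mathrm F(P)$, saying that $P$ can fail;
- $\mathrm D(P)$, saying that $P$ can diverge or get stuck.

One application of an arbitrary rule is an MSO transduction. Singleton parameters select the match, and the created items are copies of $\star$. So (F1) gives $\langle\mathcal R\rangle c$ for every finite rule set. The other entries below follow directly from the semantics.

| Program | $\langle\cdot\rangle c$ | $\mathrm F$ | $\mathrm D$ |
|---|---|---|---|
| `skip` | $c$ | false | false |
| $\mathcal R$ | by (F1) | $\neg\langle\mathcal R\rangle\text{true}$ | false |
| $\mathcal R!$ | $\mathrm{Reach}_{\mathcal R}(c\wedge\mathrm F(\mathcal R))$ | false | $\mathrm{Div}_{\mathcal R}$ |
| $P;Q$ | $\langle P\rangle\langle Q\rangle c$ | $\mathrm F(P)\vee\langle P\rangle\mathrm F(Q)$ | $\mathrm D(P)\vee\langle P\rangle\mathrm D(Q)$ |

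For $\Phi$ equal to any of $\langle\cdot\rangle c$, $\mathrm F$ and $\mathrm D$, put
$$\Phi(\texttt{if }C\texttt{ then }P\texttt{ else }Q)=(\langle C\rangle\text{true}\wedge\Phi(P))\vee(\mathrm F(C)\wedge\Phi(Q)),$$
$$\Phi(\texttt{try }C\texttt{ then }P\texttt{ else }Q)=\langle C\rangle\Phi(P)\vee(\mathrm F(C)\wedge\Phi(Q)).$$
For $\Phi=\mathrm D$, add the disjunct $\neg\langle C\rangle\text{true}\wedge\neg\mathrm F(C)$ to both. In the semantics of [1], this is exactly when the conditional itself is stuck.

Finally,
$$\mathrm{wlp}(P,c)=\neg\langle P\rangle\neg c,\qquad \mathrm{wp}(P,c)=\mathrm{wlp}(P,c)\wedge\neg\mathrm F(P)\wedge\neg\mathrm D(P).$$
Translate these sentences into M-constraints by [1, Theorem 1]. ∎

## 7. Sharpness

**Lemma 8.** Let $B$ be a subgraph of graphs $B\cup T$ and $B\cup U$, where $T$ and $U$ are sets of items outside $B$. Let $B(i,j)$ be $B$ with $i$ copies of $T$ and $j$ copies of $U$ attached. For every MSO sentence there is $n_0$ such that its truth value in $B(i,j)$ is the same for all $i,j\ge n_0$.

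*Proof.* A fixed MSO transduction produces $B(i,j)$ from a set consisting of $\star$, $i$ red elements and $j$ blue elements. On structures with only unary relations, an MSO sentence counts each colour only up to a threshold. Apply (F1). ∎

### Proof of Theorem B

**(1)⇒(2).** If $r$ only deletes, give every label rank $0$. If $r$ is separated, give produced labels rank $0$ and all other labels rank $1$. In both cases $\{r\}$ is stratified and all labels in $L$ are falling. So $\mathrm{En}_r$ is the conjunction of the dangling condition and a falling pattern. Hence $\{r\}$ is backward stable, and Theorem A applies.

**(2)⇒(3)** is immediate.

**(3)⇒(1).** Suppose $r$ is not local. We find a first-order $c$ for which $\langle r!\rangle c$, the complement of $\mathrm{wlp}(r!,\neg c)$, is not MSO-definable.

Let $W\ne\emptyset$ be the set of written items. Let $S$ consist of $W$ and all edges of $L$ at written nodes. Then $C=L\setminus S$ is a subgraph, and $S$ satisfies (L1). So either $S$ is disconnected or (L2) fails.

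*Case 1: $S$ is disconnected.* Let $T$ be a component of $S$, let $U=S\setminus T$, and let $B=C$. Every component contains a written item, so $0<|T\cap W|<|W|$.

If $r$ only deletes, define the *weight* of a graph as its number of items minus $|C|$. Otherwise, define it as the number of its items whose label occurs on $W$. Each step lowers the weight by exactly $|W|$, and no step applies at weight $0$. Let $c$ be the first-order sentence "the weight is $0$".

The graph $B(n,n)$ has weight $n|W|$. It admits $n$ successive steps, each using $C$ and an unused copy of each of $T$ and $U$. The dangling condition holds because the nodes of an unused copy are incident only with edges of that copy. So $B(n,n)\models\langle r!\rangle c$.

The weight of $B(n+1,n)$ is not divisible by $|W|$, so $B(n+1,n)\not\models\langle r!\rangle c$. By Lemma 8, $\langle r!\rangle c$ is not definable.

*Case 2: a created edge has an endpoint $v\in L\setminus\mathrm{cl}(S)$.* Then $r$ creates something, so it is separated. Let $T=S$, let $U$ consist of $v$ and its incident edges in $L$, and let $B=C\setminus U$. Since $v\notin\mathrm{cl}(S)$, we have $U\subseteq C$, and $B$, $B\cup T$ and $B\cup U$ are graphs.

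Call the labels of $L\setminus W$ *read labels*. Let $c$ say that at most $|B|$ nodes with a read label have no incident edge with a produced label.

In $B(n,n)$, apply $r$ to the $i$-th copies of $T$ and $U$, for $i=1,\dots,n$. No label of $W$ remains, so the loop stops. Every copy of $v$ has received a created edge, and all other nodes with read labels lie in $B$. So the result satisfies $c$.

Every derivation from $B(n,j)$ has at most $n$ steps, and so creates at most $n|R|$ edges. Nodes with read labels are never written. Hence, for $j>2n|R|+|B|$, no result satisfies $c$. Again Lemma 8 shows that $\langle r!\rangle c$ is not definable. ∎

### The other hypotheses

**Proposition 9.** Theorem A(1) becomes false, even for first-order postconditions, under any one of the following changes:

1. allowing equality in (S1);
2. allowing equality in (S2) when $|S|\ge2$;
3. dropping stability, even if conditions only inspect the graph within distance two of the written node;
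4. allowing a sequence of two tame rules as a loop body.

*Proof.* In each case we give a program, a first-order postcondition, and inputs with parameters $i,j$, such that some result satisfies the postcondition iff $i=j$. In cases 1, 3 and 4, this is not MSO-definable by Lemma 8.

(1) One rule relabels a node from $p$ to $q$ and deletes an $a$-loop at it. Another relabels a node from $q$ to $p$ and deletes a $b$-loop at it. A $p$-node with $i$ $a$-loops and $j$ $b$-loops ends as a $p$-node without loops iff $i=j$.

(2) The rule replaces a three-edge path labelled $a\,s\,b$ by one $s$-edge, deleting the two inner nodes. Its site consists of the five deleted items. A path labelled $a^i s\,b^j$ ends as a single edge iff $i=j$. This language is not regular, so it is not MSO-definable, by (F1) and the Büchi–Elgot–Trakhtenbrot theorem.

(3) Take a star with $i$ leaves labelled $a_0$, $j$ leaves labelled $b_0$, and a centre with a label of its own. Use four rules, each relabelling one node:

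- $a_0\to a_1$, if no sibling is labelled $a_1$ or $b_1$;
- $b_0\to b_1$, if some sibling is labelled $a_1$ and none is labelled $b_1$;
- $a_1\to a_2$, if some sibling is labelled $b_1$;
- $b_1\to b_2$, if no sibling is labelled $a_1$.

These rules are local and stratified. They can fire only cyclically, in the order listed. So all leaves end with label $a_2$ or $b_2$ iff $i=j$.

(4) Let $r_a$ and $r_b$ delete an isolated $a$-node and an isolated $b$-node, respectively. On $i$ isolated $a$-nodes and $j$ isolated $b$-nodes, $(r_a;r_b)!$ returns the empty graph iff $i=j$. ∎

## 8. Consequences

The Hoare calculus displayed in [1, Section 6] covers programs built from rules, rule sets, sequencing and loops $\mathcal R!$. Its assertions are M-constraints. As usual for relative completeness, every valid implication may be used in the consequence rule.

**Corollary 10.** For tame programs of this form, the calculus proves every valid partial-correctness triple. All loop invariants and intermediate assertions can be computed. Without tameness, the calculus is not relatively complete, even on unlabelled graphs.

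*Proof.* We derive $\{\mathrm{wlp}(P,d)\}\,P\,\{d\}$ by induction on $P$. Every valid triple then follows by the consequence rule.

For rules and rule sets, use the rule axiom, the consequence rule and the rule-set rule. For $P;Q$, use the intermediate assertion $\mathrm{wlp}(Q,d)$. For $\mathcal R!$, use $I=\mathrm{wlp}(\mathcal R!,d)$. This assertion implies $\mathrm{wlp}(\mathcal R,I)$, and it implies $d$ whenever $\mathcal R$ is inapplicable. So the loop rule applies with invariant $I$. All these assertions are computable M-constraints by Theorem A.

For the last claim we use parity, as Wulandari and Plump [3] do in discussing their first-order calculus. Let `cut` delete an edge between distinct nodes, and let `pair` delete two isolated nodes. Let $c$ say that there are no loops and that each node is incident with exactly one edge. The triple
$$\{c\}\ \texttt{cut!; pair!}\ \{\text{the graph is empty}\}$$
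is valid.

A proof of it must end with the composition rule, possibly followed by uses of the consequence rule. By soundness, its intermediate assertion holds on all edgeless graphs with an even number of nodes, and on none with an odd number. This contradicts Lemma 8. ∎

**Corollary 11.** Given a tame program $P$, M-constraints $c,d$ and a number $t$, one can decide whether $\{c\}\,P\,\{d\}$ is partially correct, and whether it is totally correct, on all inputs of tree-width at most $t$. No invariants or termination measures need be supplied.

*Proof.* Apply (F3) to $c\wedge\neg\mathrm{wlp}(P,d)$ and to $c\wedge\neg\mathrm{wp}(P,d)$. ∎
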